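\documentclass[aps,prd,preprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\Mp}{M_{\rm Pl}}

\begin{document}

\title{Fifth forces, vacuum screening and explicit scale breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine how the Standard Model vacuum changes the relation between scalar fifth forces and explicit scale breaking. At tree level, the force grows as the fourth power of the explicit Higgs mass $\mu$, and the Cassini experiment has been used to infer $\mu\lesssim4$~GeV for a Planck-scale coupling. We show that the same mass term gives the scalar a cubic self-interaction that is finite to all orders, is independent of the counterterms and is dominated by the top quark. This interaction screens the force. We derive an upper bound on the force that does not depend on $\mu$, on the conformal coupling or on the scalar mass, and that equals $1.6\times10^{-8}$ of the Sun's attraction at 1~AU. Cassini therefore does not constrain $\mu$. We obtain two stronger constraints that hold in the interacting theory. For a Planck-scale coupling, MICROSCOPE requires $\mu\lesssim0.14$~GeV if the scalar is lighter than $10^{-14}$~eV. A slowly rolling dilaton with a mass of order the Hubble rate requires $\mu\lesssim40$~keV, whatever the counterterms and initial conditions.
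\end{abstract}

\maketitle

\section{Introduction}

Light scalars coupled to the Ricci scalar appear in many models of inflation and dark energy, and they generally mediate fifth forces. These forces disappear if the theory is scale invariant~\cite{SZ,FHR}. Burrage, Copeland, Millington and Spannowsky~\cite{BCMS} showed how they return when the symmetry is broken. In the Einstein frame, the scalar reaches the Standard Model (SM) through the explicit part $\mu^2$ of the Higgs mass term, and the tree-level force is proportional to $4\mu^4/m_h^4$. Assuming that no screening operates in the Solar System, they used the Cassini measurement~\cite{Cassini} to obtain
\begin{equation}
|\mu|\ \lesssim\ 4\ {\rm GeV}\,(M/\Mp)^{1/2}\;,
\label{eq:old}
\end{equation}
where $M$ is the scale of the conformal coupling. The force law has since been derived in the Jordan frame~\cite{CMS}, and screening by classical non-linearities of the Higgs sector has been studied in Refs.~\cite{BB,BM,SM}.

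Matter loops also give a light scalar a potential. It has long been known that this potential must be tuned if the scalar is to evolve cosmologically~\cite{BDD,HST}, and that self-interactions can screen fifth forces~\cite{KW,GK,MS} (see Ref.~\cite{BMS} for recent work on non-linear couplings). The closest work to ours is that of Blinov, Ellis and Hook~\cite{BEH}, who studied screening by radiatively generated cubic and quartic terms. Their couplings are logarithmically divergent, so that the size is a naturalness estimate and the sign is free. They also argued that the self-interactions of a dilaton vanish with its mass.

In this work, we show that the cubic coupling is a prediction in the theories of Ref.~\cite{BCMS}. It is fixed by the third derivative of the SM vacuum energy with respect to the Higgs mass parameter. It has the screening sign, it survives when the scalar is tuned to be massless, and it is some ten orders of magnitude larger than the nucleon-loop estimate of Ref.~\cite{BEH}. Since the same parameter controls the coupling to matter and the self-interaction, the fifth force has a maximum. We bound this maximum without assuming any symmetry of the sources, and we find that it lies far below the sensitivity of Cassini. The derivation of Eq.~\eqref{eq:old} thus does not survive quantum corrections.

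We then replace Eq.~\eqref{eq:old} with two stronger bounds. The first, stronger by a factor of about 30, follows from tests of the equivalence principle. Such tests are known to constrain Higgs portals in the linear approximation~\cite{PP}, and what we add is a proof that screening opens no gap in the excluded range. The second, stronger by a factor of $10^5$, applies to a cosmologically light dilaton and makes no appeal to naturalness.

In Sec.~\ref{sec:vacuum}, we define the theories and compute the self-interaction. Upper and lower bounds on the force are derived in Sec.~\ref{sec:force} and compared with observations in Sec.~\ref{sec:bounds}. Section~\ref{sec:DE} treats dark energy, and we conclude in Sec.~\ref{sec:conc}. Two technical estimates are proved in the appendices.

\section{Conformal couplings and the Standard Model vacuum}
\label{sec:vacuum}

Let the Jordan- and Einstein-frame metrics be related by $g_{\mu\nu}=A^2(\chi)\tilde g_{\mu\nu}$, with signature $(-,+,+,+)$. After rescaling the matter fields, the Einstein-frame Lagrangian is
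\begin{equation}
\tilde{\mathcal L}\ =\ \frac{\Mp^2}{2}\tilde{\mathcal R}-\frac12(\partial\chi)^2-V_0(\chi)+\mathcal L_0+J(\chi)\,\phi^\dagger\phi\;,
\label{eq:L}
\end{equation}
where $\phi$ is the Higgs doublet, $\mathcal L_0$ is the SM Lagrangian without the Higgs mass term, and
\begin{equation}
J\ =\ \mu_s^2+\mu^2A^2(\chi)\;,\qquad V_0\ =\ c_0+c_1A^2(\chi)+c_2A^4(\chi)\;.
\label{eq:J}
\end{equation}
Here $\mu_s^2$ is the spontaneously generated part of the Higgs mass term. The $c_i$ are arbitrary and may be tuned to any precision. The kinetic mixing found in Ref.~\cite{BCMS} amounts to the shift $J\to J-\Box A/A$, which we drop because all wavelengths of interest are long compared with $1/|\mu|$. We work at leading order in $v^2/M^2$ and $v^2/\Mp^2$, where $v=246$~GeV.

We choose $A=1$ at the ambient value $\chi=0$ and define there
\begin{equation}
\frac1M\ \equiv\ \frac{{\rm d}\ln A}{{\rm d}\chi}\;,\qquad \epsilon\ \equiv\ \frac{\mu^2A^2}{J}\;,\qquad \kappa\ \equiv\ |\epsilon|\,\frac{\Mp}{M}\;.
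\end{equation}
Thus $\epsilon$ is the explicit fraction of the Higgs mass term. To quote bounds on $\mu$, we use the tree-level relation $m_h^2=2J$, which gives
\begin{equation}
|\mu|\ =\ m_h\,(\kappa/2)^{1/2}\,(M/\Mp)^{1/2}\;.
\label{eq:mukappa}
\end{equation}

As in Ref.~\cite{BCMS}, the scalar couples to gluons only through the Higgs field. In other words, the subtraction scale is independent of $\chi$ in the Einstein frame, as it is in scale-invariant regularization~\cite{SZ2}. This is part of the definition of the theory. A cut-off fixed in the Jordan frame gives additional couplings to gauge fields~\cite{Anom,NP} and defines a different theory, which we do not consider.

\subsection{Brans-Dicke, symmetron and Higgs-dilaton models}

Equation~\eqref{eq:J} covers the three models of Ref.~\cite{BCMS}. The Brans-Dicke model has $A=e^{\chi/M}$, with $M^2=2(2\omega+3)\Mp^2$. Its potential is a quadratic polynomial in $\phi^\dagger\phi$, $A^2$ and the square of a heavy scalar, and eliminating the heavy scalar leaves Eq.~\eqref{eq:J}. In the symmetron model, $A^2$ is linear in $\chi^2$, so the even quartic potential is again quadratic in $A^2$.

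In the Higgs-dilaton model, a singlet $\sigma$ couples as $\xi\sigma^2\mathcal R/2$, so that $A^2\simeq\Mp^2/(\xi\sigma^2)=e^{2\chi/M}$ with $M^2=(6+1/\xi)\Mp^2$. The scale-invariant terms $\sigma^4$ and $\sigma^2\phi^\dagger\phi$ give $c_0$ and $\mu_s^2$. A mass for $\sigma$, a cosmological constant and a Higgs mass give $c_1$, $c_2$ and $\mu^2$. Equation~\eqref{eq:J} is therefore the most general soft breaking of scale invariance that is even in $\sigma$.

\subsection{Vacuum energy}

For slowly varying $\chi$, integrating out the SM gives
\begin{equation}
V(\chi)\ =\ V_0(\chi)+E\big(J(\chi)\big)\;,
\end{equation}
where $E(J)$ is the vacuum energy density of the SM with Higgs mass parameter $J$. In a mass-independent scheme, $J$ renormalizes multiplicatively, so $\epsilon$ does not run. A vacuum graph with $n$ insertions of $J$ has superficial degree of divergence $4-2n$. Once the usual SM subdivergences are subtracted, the divergent part of $E$ is therefore a polynomial of degree at most two in $J$, which is absorbed by the $c_i$. For $\mu\neq0$, $V_0$ is itself a quadratic polynomial in $J$. Three derivatives remove both, and
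\begin{equation}
\Lambda^4\ \equiv\ -\frac{J^3}{2}\,\frac{{\rm d}^3V}{{\rm d}J^3}\ =\ -\frac{J^3}{2}\,\frac{{\rm d}^3E}{{\rm d}J^3}
\label{eq:Lambda}
\end{equation}
is finite to all orders. It is independent of the $c_i$, of the normalization of $J$ and of the subtraction scale $Q$.

Through one loop, $E$ is the Coleman-Weinberg potential~\cite{CW} evaluated at the tree-level minimum,
\begin{equation}
E\ =\ -\frac{J^2}{4\lambda}+\sum_i\frac{n_im_i^4}{64\pi^2}\Big(\ln\frac{m_i^2}{Q^2}-C_i\Big)\;,
\end{equation}
where $\lambda$ is the Higgs quartic coupling, $n_i$ counts degrees of freedom (negatively for fermions) and the $C_i$ are constants. Every $m_i^2$ is proportional to $J$, and ${\rm d}^3(J^2\ln J)/{\rm d}J^3=2/J$. Hence
\begin{equation}
\Lambda^4\ =\ \frac{12m_t^4-6m_W^4-3m_Z^4-m_h^4}{64\pi^2}\ =\ (59\ {\rm GeV})^4\;,\qquad \ell\ \equiv\ \frac{\Mp}{\Lambda^2}\ =\ 0.137\ {\rm m}\;.
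\label{eq:value}
\end{equation}
We have used the running mass $m_t=163$~GeV. The pole mass gives $\Lambda=63$~GeV, which indicates the size of higher orders. The QCD condensates contribute less than $1\ {\rm GeV}^4$.

Equation~\eqref{eq:value} can be checked against the Higgs trilinear coupling $\lambda_{hhh}$. A $J$-independent correction $\delta U(h)$ to the Higgs potential shifts $E$ by $\delta U(v)$ at first order, and $v^2\propto J$. Therefore
\begin{equation}
\delta\Lambda^4\ =\ -\frac{v^3}{16}\Big(\delta U'''-\frac{3\,\delta U''}{v}+\frac{3\,\delta U'}{v^2}\Big)\ =\ -\frac{v^3}{16}\,\delta\lambda_{hhh}\;,
\end{equation}
where $\delta\lambda_{hhh}$ is taken at zero momentum and at fixed $m_h$ and $v$. The known top-loop correction $\delta\lambda_{hhh}=-3m_t^4/(\pi^2v^3)$~\cite{Kan} reproduces the first term of Eq.~\eqref{eq:value}. The same formula shows that heavy particles decouple: an operator $(\phi^\dagger\phi)^3/\Lambda_6^2$ changes $\Lambda^4$ by a fraction $(2.6\ {\rm TeV}/\Lambda_6)^2$. We assume that such corrections are small.

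\subsection{Coupling to matter}

The mass of a body $i$ depends on $\chi$ only through $J$. Its dimensionless coupling is therefore
\begin{equation}
\beta_i\ \equiv\ \Mp\Big|\frac{{\rm d}\ln m_i}{{\rm d}\chi}\Big|\ =\ f_i\,\kappa\;,\qquad f_i\ \equiv\ 2\,\frac{\partial\ln m_i}{\partial\ln J}\;.
\end{equation}
Up to electroweak corrections, $f_i$ is the fraction of the mass that follows the Higgs expectation value. It is unity for an electron and $0.31(2)$ for nucleons~\cite{HKMS}. We use a common value $f=0.30$, with $\beta=f\kappa$, except when we compare two materials.

Let $\chi=0$ be a local minimum of $V$, with mass $m_\chi\geq0$, and define $\psi\equiv-{\rm sgn}(\epsilon)\chi$. The fractional change in $J$ is $\delta=\epsilon(A^2-1)\simeq-2\kappa\psi/\Mp$. By Eq.~\eqref{eq:Lambda}, the expansion of $V$ in $\delta$ contains the term $-\Lambda^4\delta^3/3$. Up to a constant,
\begin{equation}
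V\ =\ \frac12m_\chi^2\psi^2+\frac13\,g\,\psi^3\;,\qquad g\ =\ \frac{8\kappa^3}{\ell^2\Mp}\;.
\label{eq:V}
\end{equation}
Matter drives $\psi$ to positive values, where the Higgs expectation value is lower and the cubic term is stabilizing. For negative $\psi$, there is a barrier at $-m_\chi^2/g$. Rescaling the field and the coordinates shows that the tunnelling action is proportional to $m_\chi^2/g^2$. Since $g=7\times10^{-39}\kappa^3$~eV, the vacuum is long-lived even for extremely small masses. In Secs.~\ref{sec:force} and~\ref{sec:bounds}, we assume that it is the vacuum we occupy.

\section{Screened fifth forces}
\label{sec:force}

\subsection{Field profile}

For a static, non-relativistic density $\rho\geq0$, the field obeys
\begin{equation}
\nabla^2\psi\ =\ W(\psi)-\frac{\beta\rho}{\Mp}\;,\qquad W(\psi)\ \equiv\ m_\chi^2\psi+g\psi^2\;,
\label{eq:eom}
\end{equation}
with $\psi\to0$ at infinity. The force per unit mass is $\beta\nabla\psi/\Mp$. A uniform background density is removed by a constant shift of $\psi$, which only redefines $m_\chi$.

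Our main tool is the comparison principle. Suppose that $\psi_1,\psi_2\geq0$ satisfy
\begin{equation}
-\nabla^2\psi_1+W(\psi_1)\ \leq\ -\nabla^2\psi_2+W(\psi_2)
\end{equation}
in a region, and that $\psi_1\leq\psi_2$ on its boundary. Then $\psi_1\leq\psi_2$ throughout. Indeed, because $W$ is non-decreasing, $\psi_1-\psi_2$ would be subharmonic on the set where it is positive, while vanishing on the boundary of that set.

Let $\Phi\geq0$ be the magnitude of the Newtonian potential, with $\nabla^2\Phi=-\rho/(2\Mp^2)$. Zero is a subsolution of Eq.~\eqref{eq:eom}, and $2\beta\Mp\Phi$ is a supersolution. There is thus a unique non-negative solution, and
\begin{equation}
0\ \leq\ \psi\ \leq\ 2\beta\Mp\Phi\;.
\label{eq:lin}
\end{equation}
Any other solution would have a negative minimum, at which $W\geq0$, and so would lie beyond the barrier.

A second bound is independent of the sources. In a ball of radius $D$ that contains no matter, take $\bar\psi=24D^2/[g(D^2-r^2)^2]$. This function diverges on the boundary and satisfies
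\begin{equation}
\nabla^2\bar\psi\ =\ \frac{288D^2(D^2+r^2)}{g(D^2-r^2)^4}\ \leq\ g\bar\psi^2\ \leq\ W(\bar\psi)\;.
\end{equation}
By comparison, at any point a distance $D$ from the nearest matter,
\begin{equation}
\psi\ \leq\ \frac{24}{gD^2}\;.
\label{eq:KO}
\end{equation}
This is an estimate of Keller-Osserman type~\cite{KO}. The saturation of the exterior field that it expresses is familiar from chameleon models~\cite{KW,MS}.

These bounds also justify the truncation in Eq.~\eqref{eq:V}. At the maximum of $\psi$, Eq.~\eqref{eq:eom} gives $g\psi^2\leq\beta\rho/\Mp$, that is, $\delta^2\leq f\rho_{\rm max}/(2\Lambda^4)$. The central density of the Sun then gives $|\delta|\lesssim3\times10^{-12}$. Multiplying $\psi=\Mp|\delta|/(2\kappa)$ by Eq.~\eqref{eq:lin}, with $\Phi\lesssim10^{-5}$, we find
\begin{equation}
\psi\ \leq\ \Mp\,(f\Phi|\delta|)^{1/2}\ \lesssim\ 10^{10}\ {\rm GeV}
\end{equation}
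for every $\kappa$. For an exponential coupling, the terms in Eq.~\eqref{eq:eom} receive relative corrections of order $\delta$ and $\psi/M$, which are negligible for $M\gg10^{10}$~GeV. For a symmetron, the same holds when $\psi$ is small compared with the symmetron expectation value.

\subsection{Upper bound on the force}

Consider a spherical body of radius $R$ and mass $m_b$ whose density does not increase outwards. Suppose that there is no other matter within a distance $d>R$ of its centre. The matter farther away is arbitrary, and the body may itself be screened. We show in App.~\ref{app:force} that its fifth-force acceleration satisfies
\begin{equation}
a_5\ \leq\ \frac{3\beta}{\Mp\,b}\,\big\langle\psi\,(\cos\vartheta)_+\big\rangle_b\qquad\text{for every }R<b\leq d\;.
\label{eq:lemma}
\end{equation}
The brackets denote an average over the concentric sphere of radius $b$, the angle $\vartheta$ is measured from the direction of the force, and $(y)_+=\max(y,0)$.

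We use this inequality twice. First, we take $b=d$ and apply Eq.~\eqref{eq:lin}. The average of $\Phi$ on this sphere is $\bar\Phi=\Phi_{\rm ext}+Gm_b/d$, where $\Phi_{\rm ext}$ is the potential of the other matter at the centre. Hence
\begin{equation}
a_5\ \leq\ \frac{6f^2\kappa^2\,\bar\Phi}{d}\;.
\label{eq:weak}
\end{equation}
Second, we take $b=(d+R)/2\geq d/2$. Every point on this sphere is at least $D=(d-R)/2$ from all matter. Using Eq.~\eqref{eq:KO} and $\langle(\cos\vartheta)_+\rangle=1/4$, we obtain
\begin{equation}
a_5\ \leq\ \frac{144\,\beta}{\Mp\,g\,d\,(d-R)^2}\ =\ \frac{18f\ell^2}{\kappa^2\,d\,(d-R)^2}\;.
\label{eq:strong}
\end{equation}
Equation~\eqref{eq:weak} has the tree-level dependence $\kappa^2\propto\mu^4$, whereas Eq.~\eqref{eq:strong} decreases as $\mu^{-4}$. Their geometric mean is
\begin{equation}
a_5\ \leq\ 6\sqrt3\,f^{3/2}\,\frac{\ell\,\sqrt{\bar\Phi}}{d\,(d-R)}\;.
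\label{eq:ceiling}
\end{equation}
This is our central result. It contains neither $\mu$, $M$ nor $m_\chi$, and its coefficient $6\sqrt3f^{3/2}\ell=0.23$~m is fixed by the SM. We have used only that $W$ is non-decreasing and that $W\geq g\psi^2$. The mass term in Eq.~\eqref{eq:V} may therefore be replaced by any convex function with its minimum at $\psi=0$.

\subsection{Lower bound on the force}

To exclude a model, we need a bound in the other direction. Take a test particle at radius $r$ outside a spherical source of mass $m_S$. Define
\begin{equation}
q(r)\ \equiv\ -r^2\psi'(r)\;,\qquad q_0\ \equiv\ 2\beta\Mp Gm_S\;.
\end{equation}
The ratio of the fifth force to the Newtonian one is $a_5/a_N=2\beta^2q/q_0$. Integrating Eq.~\eqref{eq:eom} gives $q=q_0-\int_0^rW\,r'^2{\rm d}r'$. By Eq.~\eqref{eq:lin}, $\psi(r')\leq q_0/r'$ both inside and outside the source, so that $q\geq q_0(1-m_\chi^2r^2/2-gq_0r)$. Thus
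\begin{equation}
\frac{a_5}{a_N}\ \geq\ 2f^2\kappa^2\Big(1-\frac{m_\chi^2r^2}{2}-\frac{\kappa^4}{\kappa_*^4}\Big)\;,\qquad \kappa_*^4\ \equiv\ \frac{\ell^2}{16f\,Gm_Sr}\;.
\label{eq:lower}
\end{equation}
For $m_\chi r\ll1$ and $\kappa^4=\kappa_*^4/3$, the right-hand side equals $f^{3/2}\ell/(3\sqrt{3Gm_Sr})$. Far from the source, this is $1/54$ of the ratio allowed by Eq.~\eqref{eq:ceiling}. The upper bound therefore has the correct dependence on $\ell$, $m_S$ and $r$.

Equation~\eqref{eq:lower} is uninformative for $\kappa>\kappa_*$, but a scaling argument extends it. The rescaled field $\Psi=g\psi$ obeys
\begin{equation}
\nabla^2\Psi\ =\ m_\chi^2\Psi+\Psi^2-\frac{8f\kappa^4}{\ell^2\Mp^2}\,\rho\;.
\end{equation}
Only the source depends on $\kappa$, so comparison shows that $\Psi$ is non-decreasing in $\kappa$ at fixed $m_\chi$. Moreover, $q(\infty)=0$. A negative limit is incompatible with $\psi\geq0$ and $\psi\to0$, while a positive limit would make $\int W r^2{\rm d}r$ diverge. Outside the source, we therefore have
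\begin{equation}
gq(r)\ =\ \int_r^\infty\big(m_\chi^2\Psi+\Psi^2\big)\,r'^2{\rm d}r'\;,
\end{equation}
which is also non-decreasing in $\kappa$. Since $a_5=f\ell^2gq/(8\kappa^2r^2)$, it follows that
\begin{equation}
a_5(\kappa)\ \geq\ \frac{\kappa_1^2}{\kappa^2}\,a_5(\kappa_1)\qquad\text{for }\kappa\geq\kappa_1\;.
\label{eq:scaling}
\end{equation}

\section{Observational bounds}
\label{sec:bounds}

\subsection{Cassini}

For a small body at a distance $r$ from the Sun, we set $d\simeq r$ and $\bar\Phi\simeq Gm_\odot/r$ in Eq.~\eqref{eq:ceiling}. This gives
\begin{equation}
\frac{a_5}{a_N}\ \leq\ \frac{0.23\ {\rm m}}{\sqrt{Gm_\odot r}}\ =\ 1.6\times10^{-8}\,\Big(\frac{1\ {\rm AU}}{r}\Big)^{1/2}\;.
\label{eq:sun}
\end{equation}
Reducing $d$ to $r/4$, so as to exclude the neighbouring inner planets, weakens this by a factor of 16. The interplanetary medium is treated in App.~\ref{app:force} and is negligible.

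Light propagation is insensitive to the conformal factor. The Shapiro delay therefore measures $Gm_\odot$, while orbits measure $Gm_\odot(1+a_5/a_N)$. The inferred post-Newtonian parameter is given by $(1+\gamma)/2=(1+a_5/a_N)^{-1}$, and so
\begin{equation}
|\gamma-1|\ \leq\ 2\,a_5/a_N\ \lesssim\ 10^{-6}\;,
\end{equation}
even with the smaller value of $d$. The measured value is $\gamma-1=(2.1\pm2.3)\times10^{-5}$~\cite{Cassini}. Hence, no value of $\mu$ is excluded by this measurement.

The reason can be read from Eq.~\eqref{eq:lower}. For the Sun at 1~AU, the self-interaction becomes important at $\kappa_*=6\times10^{-5}$. Equation~\eqref{eq:old} corresponds to $\kappa\simeq2\times10^{-3}$, which is well inside the screened regime.

\subsection{MICROSCOPE}

The Earth is screened much less efficiently. At the orbital radius $r=7.08\times10^6$~m of MICROSCOPE, $\kappa_*=0.019$. For titanium and platinum test masses, the experiment found~\cite{MIC}
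\begin{equation}
\eta({\rm Ti},{\rm Pt})\ =\ [-1.5\pm2.3\,({\rm stat})\pm1.5\,({\rm syst})]\times10^{-15}\;,
\end{equation}
so that $|\eta|<7\times10^{-15}$ at two standard deviations. The prediction is
\begin{equation}
\eta\ =\ \frac{\Delta f}{f}\,\frac{a_5}{a_N+a_5}\;,\qquad \Delta f\ \equiv\ f_{\rm Ti}-f_{\rm Pt}\;.
\end{equation}

At leading order in the gauge couplings, the light fermion masses scale as $v$, while the heavy-quark thresholds make the QCD scale vary as $v^{2/9}$~\cite{SVZ}. In the parametrization of Damour and Donoghue~\cite{DD}, this gives $f_i=\frac29+\frac79\mathcal Q_i$, up to a strange-quark term that is taken to be independent of composition. For mass number $\mathcal A$ and atomic number $Z$, the sum of their light-quark and electron charges is
\begin{align}
\mathcal Q\ =\ &0.093-\frac{0.036}{\mathcal A^{1/3}}-0.020\,\frac{(\mathcal A-2Z)^2}{\mathcal A^2}-1.4\times10^{-4}\,\frac{Z(Z-1)}{\mathcal A^{4/3}}\nonumber\\
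&+0.0017\,\frac{\mathcal A-2Z}{\mathcal A}+5.5\times10^{-4}\,\frac{Z}{\mathcal A}\;.
\end{align}
For $(\mathcal A,Z)=(47.9,22)$ and $(195.1,78)$, we obtain $\mathcal Q=0.0830$ and $0.0858$, respectively. Hence $\Delta f=-2.2\times10^{-3}$.

Suppose that $m_\chi\leq10^{-14}$~eV, which corresponds to a range of at least $2\times10^4$~km. For $\kappa\leq\kappa_1\equiv0.01$, the bracket in Eq.~\eqref{eq:lower} exceeds $1-0.065-0.081>0.85$. For larger $\kappa$, we use Eq.~\eqref{eq:scaling}. Together, these give
\begin{equation}
|\eta|\ \geq\ 1.7f\,|\Delta f|\,\min\Big(\kappa^2,\frac{\kappa_1^4}{\kappa^2}\Big)\;,
\end{equation}
so that MICROSCOPE excludes the whole interval
\begin{equation}
2.5\times10^{-6}\ <\ \kappa\ <\ 40\;.
\end{equation}
The upper end is not reached for $|\epsilon|\leq1$ and $M>\Mp/40$, a range that includes every Brans-Dicke parameter $\omega\geq-1.49$. In this range, Eq.~\eqref{eq:mukappa} yields
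\begin{equation}
|\mu|\ \lesssim\ 0.14\ {\rm GeV}\,(M/\Mp)^{1/2}\;.
\label{eq:micro}
\end{equation}
The nuclear uncertainty enters only as $|\Delta f|^{-1/4}$.

It remains to check that the environment and the apparatus play no role. By Eq.~\eqref{eq:KO}, the background field of the Moon and more distant matter adds at most $(4\times10^{-15}\ {\rm eV})^2$ to $m_\chi^2$, and we include it there. At the altitude $D=710$~km, the same equation gives $W'\leq m_\chi^2+48/D^2$, so the local Compton wavelength exceeds 100~km. Finally, the self-screening of a satellite of mass $m_{\rm sat}\sim300$~kg and size $L\sim1$~m is controlled by $16f\kappa^4Gm_{\rm sat}L/\ell^2$, which is below $10^{-15}$ for $\kappa\leq40$.

\section{Dark energy}
\label{sec:DE}

We now specialize to $A=e^{\chi/M}$, as in the Brans-Dicke and Higgs-dilaton models. We let $\chi=0$ denote the present value of the field, which need not be a minimum of $V$. With $y=A^2$ and $\mathcal D=M\,{\rm d}/{\rm d}\chi=2y\,{\rm d}/{\rm d}y$, we have
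\begin{equation}
\mathcal D(\mathcal D-2)(\mathcal D-4)\ =\ 8y^3\,\frac{{\rm d}^3}{{\rm d}y^3}\;.
\end{equation}
Applying this operator to $V$ and using Eq.~\eqref{eq:Lambda}, we obtain
\begin{equation}
V'''-\frac{6}{M}\,V''+\frac{8}{M^2}\,V'\ =\ -\frac{16\,\epsilon^3\Lambda^4}{M^3}\;,
\label{eq:sumrule}
\end{equation}
where $\epsilon$ and $\Lambda$ are evaluated at the same $\chi$. This identity holds to all orders in the SM couplings and for all $c_i$, and its right-hand side has magnitude $2g$. The shape of the dilaton potential thus determines the explicit Higgs mass.

We can tune $V'$ and $V''$ to be small at one point. However, the baryons force the field to move, and $V'''$ then spoils the tuning. To make this quantitative, suppose that
\begin{equation}
|V'|\ \leq\ 10H_0^2\Mp\;,\qquad |V''|\ \leq\ 10H_0^2
\label{eq:light}
\end{equation}
along the homogeneous trajectory for redshifts $0\leq z\leq3$. We take $M\geq\Mp/40$ and assume that the dark matter does not couple to $\chi$. We use $H_0=67.4\ {\rm km\,s^{-1}Mpc^{-1}}$, $\Omega_m=0.315$ and $\Omega_b/\Omega_m=0.156$~\cite{Planck}, so that $H_0\ell=1.0\times10^{-27}$.

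Assume, for a contradiction, that $\kappa\geq2\times10^{-13}$ today. Then $2g>10^{17}H_0^2/\Mp$, whereas the terms in $V'$ and $V''$ in Eq.~\eqref{eq:sumrule} are smaller than $2\times10^5H_0^2/\Mp$. As long as $\epsilon$ and $\Lambda$ stay near their present values, $V''$ therefore varies linearly with $\chi$, with a slope of magnitude $2g$. By Eq.~\eqref{eq:light}, the range $\Delta\chi\equiv\max\chi-\min\chi$ covered by the trajectory satisfies
\begin{equation}
\frac{\Delta\chi}{\Mp}\ \leq\ \frac{10H_0^2}{g\Mp}\ =\ \frac{5\,(H_0\ell)^2}{4\kappa^3}\ <\ 1.6\times10^{-16}\;.
\label{eq:up}
\end{equation}
This changes $\epsilon$ and $\Lambda$ negligibly, so by continuity Eq.~\eqref{eq:up} holds over the whole redshift interval. The field is then effectively frozen, and the background is that of $\Lambda$CDM.

On the other hand, the baryon density changes with time, and a nearly constant $V'$ cannot balance it. We show in App.~\ref{app:cosmo} that, for any initial position and velocity of the field,
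\begin{equation}
\frac{\Delta\chi}{\Mp}\ \geq\ \frac{f\kappa}{46}\,\frac{\Omega_b}{\Omega_m}\ >\ 2.0\times10^{-16}\;.
\label{eq:down}
\end{equation}
This contradicts Eq.~\eqref{eq:up}. We conclude that $\kappa<2\times10^{-13}$, or
\begin{equation}
|\mu|\ \lesssim\ 40\ {\rm keV}\,(M/\Mp)^{1/2}\;.
\label{eq:cosmo}
\end{equation}
The argument applies for either sign of $\Lambda^4$, and the limit on $\mu$ scales only as $|\Lambda^4|^{-1/8}$.

Models of evolving dark energy typically also have $|V'''|\leq10H_0^2/\Mp$. If this holds as well, and $M\geq\Mp$, Eq.~\eqref{eq:sumrule} gives $16\kappa^3\leq150\,(H_0\ell)^2$ directly. The limit is then
\begin{equation}
|\mu|\ \lesssim\ 130\ {\rm eV}\,(M/\Mp)^{1/2}\;.
\end{equation}

\section{Conclusions}
\label{sec:conc}

An explicit Higgs mass term couples a conformal scalar to the SM vacuum as well as to matter. The resulting cubic interaction is calculable, and it changes the relation between scale breaking and fifth forces. The force grows as $\mu^4$ only for small $\mu$, and it never exceeds the limit in Eq.~\eqref{eq:ceiling}. The Cassini constraint on $\mu$ is thereby removed. In its place, for $M=\Mp$, we find $|\mu|\lesssim0.14$~GeV for a scalar whose range exceeds a few Earth radii, and $|\mu|\lesssim40$~keV for a cosmologically light dilaton.

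These results rest on the Einstein-frame subtraction scale, on the soft form of the scale breaking in Eq.~\eqref{eq:J} and on the SM value of $\Lambda^4$. In particular, they do not affect the usual Cassini bound on Brans-Dicke theories with universal couplings. A term $A^6$ in the bare potential, or new particles near the electroweak scale, would shift $\Lambda^4$. Neither is required by renormalization, and Eq.~\eqref{eq:sun} would reach the sensitivity of Cassini only if $\Lambda^4$ were cancelled to a few parts in $10^6$. We have not treated static fields for $\Lambda^4<0$, nor have we determined which cosmological histories end in the metastable vacuum assumed in Sec.~\ref{sec:force}.

\appendix

\section{Force on an extended body}
\label{app:force}

We derive Eq.~\eqref{eq:lemma} by adapting the reflection method for gradient estimates~\cite{GT}. Place the centre of the body at the origin, with the $x_1$ axis along the force. Let an asterisk denote reflection in the plane $x_1=0$, and define $u\equiv(\psi-\psi^*)/2$. The density $\rho_b$ of the body is even, so the source cancels in the equation for $u$. In the ball of radius $b$,
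\begin{equation}
\nabla^2u\ =\ c\,u\;,\qquad c\ \equiv\ \frac{W(\psi)-W(\psi^*)}{\psi-\psi^*}\ \geq\ 0\;.
\end{equation}
On the flat face of the half-ball $x_1>0$, we have $u=0$. On its curved face, $u\leq\psi/2$, because $\psi^*\geq0$.

Let $w$ be the function that is harmonic in the ball, odd in $x_1$ and equal to $\psi/2$ on this curved face. In the half-ball, $w\geq0$ and hence $(-\nabla^2+c)(w-u)=cw\geq0$. The maximum principle then gives $u\leq w$ there.

Only the odd part of $\psi$ contributes to the force, and $-\partial_1\rho_b\geq0$ for $x_1>0$. Integrating by parts twice,
\begin{align}
\int\!{\rm d}^3x\;\rho_b\,\partial_1\psi\ &=\ 2\int_{x_1>0}\!{\rm d}^3x\;u\,(-\partial_1\rho_b)\nonumber\\
&\leq\ 2\int_{x_1>0}\!{\rm d}^3x\;w\,(-\partial_1\rho_b)\ =\ \int\!{\rm d}^3x\;\rho_b\,\partial_1w\ =\ m_b\,\partial_1w(0)\;.
\end{align}
The last step is the mean-value property of the harmonic function $\partial_1w$. Projecting $w$ onto the dipole harmonic gives
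\begin{equation}
\partial_1w(0)\ =\ \frac3b\,\langle w\cos\vartheta\rangle_b\ =\ \frac3b\,\big\langle\psi\,(\cos\vartheta)_+\big\rangle_b\;.
\end{equation}
Multiplying by $\beta/\Mp$ proves Eq.~\eqref{eq:lemma}.

Now allow an additional density $\rho_e\geq0$, with Newtonian potential $\Phi_e$, in the shell $R<|\mathbf x|<d$. Define $I\equiv G\int{\rm d}^3x\,\rho_e/|\mathbf x|^2$. This matter has two effects.

First, by comparison, $\psi$ increases by at most $2\beta\Mp\Phi_e$. For both choices of $b$ in Sec.~\ref{sec:force}, $d\leq2b$, and hence
\begin{equation}
\frac{\langle\Phi_e\rangle_b}{b}\ =\ G\int\!{\rm d}^3x\;\frac{\rho_e}{b\,\max(b,|\mathbf x|)}\ \leq\ 2I\;.
\end{equation}
The right-hand side of Eq.~\eqref{eq:lemma} therefore grows by at most $12\beta^2I$.

Second, $u$ acquires a source, with $(-\nabla^2+c)u\leq\beta\rho_e/(2\Mp)$ in the half-ball. We accommodate it by adding $\beta\Mp(\Phi_+-\Phi_+^*)$ to $w$, where $\Phi_+$ is the potential of the part of $\rho_e$ with $x_1>0$. This function is odd, is non-negative for $x_1>0$ and is harmonic inside the body. It contributes at most $2\beta^2I$ to the acceleration.

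In total, Eq.~\eqref{eq:ceiling} acquires an extra term $14\beta^2I$. For the solar wind, with $\rho_e\sim10^{-23}\ {\rm g\,cm^{-3}}$ and $d\sim1$~AU, $I/a_N\sim10^{-16}$. The extra term is then negligible for $\kappa\lesssim10^3$.

\section{Minimum cosmological excursion}
\label{app:cosmo}

The homogeneous field obeys
\begin{equation}
\ddot\chi+3H\dot\chi+V'\ =\ \mp\,\beta\rho_B/\Mp\;,
\end{equation}
where $\rho_B$ is the baryon density and the sign is opposite to that of $\epsilon$. On a flat $\Lambda$CDM background, define
\begin{equation}
H_\Lambda^2\ \equiv\ (1-\Omega_m)H_0^2\;,\qquad \tau\ \equiv\ H/H_\Lambda\;,\qquad s\ \equiv\ \tau^2-1\;.
\end{equation}
Then $s$ is proportional to the matter density, and $\dot\tau=-\frac32H_\Lambda s$. With $\tau$ as the time variable, the equation of motion becomes
\begin{equation}
\frac94\,s^2\,\frac{{\rm d}^2\chi}{{\rm d}\tau^2}+\frac{V'}{H_\Lambda^2}\ =\ \mp\,3\beta\Mp\,\frac{\Omega_b}{\Omega_m}\,s\;.
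\label{eq:tau}
\end{equation}
The range $5/4\leq\tau\leq5$ lies within $0\leq z\leq3$.

By the mean-value theorem for second differences, any interval of length $2k$ contains a point at which $|{\rm d}^2\chi/{\rm d}\tau^2|\leq2\Delta\chi/k^2$. We choose such points $\tau_1\in[5/4,2]$ and $\tau_2\in[3,5]$, for which $s_1\leq3$ and $8\leq s_2\leq24$. The first term of Eq.~\eqref{eq:tau} is bounded in magnitude by $288\,\Delta\chi$ at $\tau_1$ and by $\frac92s_2^2\,\Delta\chi$ at $\tau_2$. By Eq.~\eqref{eq:light}, the values of $V'/H_\Lambda^2$ at the two points differ by at most $15\,\Delta\chi$. Subtracting the two equations gives
\begin{equation}
3\beta\Mp\,\frac{\Omega_b}{\Omega_m}\,(s_2-3)\ \leq\ \Big(303+\frac92s_2^2\Big)\Delta\chi\ \leq\ 138\,(s_2-3)\,\Delta\chi\;.
\end{equation}
The second inequality holds at $s_2=8$ and at $s_2=24$, and hence between them by convexity. Dividing by $138\,(s_2-3)$ gives Eq.~\eqref{eq:down}.

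\end{document}
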